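# Lower deviations of the maximum of a branching random walk from the one-step recursion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and He determined the lower and moderate deviation rates for the maximum of a branching random walk. We give short proofs of all their main theorems, using the recursion obtained by conditioning on the first generation. For Weibull tails, the rate constant is the fixed point of an explicit function of one variable. For bounded steps and Gumbel tails, the rates follow from an induction on the quantiles of the step. In the Schröder case we linearise the recursion.

## 1. Introduction

### 1.1 Setting

Start with one particle at $0$. In each generation, every particle is independently replaced by $k$ children with probability $p_k$. The children are displaced from their parent by independent copies of a random variable $X$, independent of the tree. Let $M_n$ be the largest position in generation $n$, with $\max\emptyset=-\infty$, and let $\mathcal S$ be the survival event. Write

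$$f(s)=\sum_k p_ks^k,\qquad m=\sum_k kp_k,\qquad b=\min\{k:p_k>0\},\qquad L=-\operatorname{ess\,inf}X,$$

$$\psi(t)=\mathbb E e^{tX},\qquad I(x)=\sup_{t\in\mathbb R}\{tx-\log\psi(t)\},\qquad x^*=\sup\{x\ge0:I(x)\le\log m\}.$$

We always assume (H1) below, which gives $0<x^*<\infty$ and $0<L\le\infty$. We assume (H2) where stated.

**(H1)** $1<m<\infty$, $X$ is non-constant, $\mathbb EX=0$, and $\psi(t)<\infty$ for some $t>0$.

**(H2)** There are $\theta^*,\xi>0$ such that $\sum_k k^{1+\xi}p_k<\infty$, $\psi(\theta^*+\xi)<\infty$, and
$$I(x^*)=\theta^*x^*-\log\psi(\theta^*)=\log m.$$

Under (H2), put $m_0=0$ and $m_n=x^*n-\frac{3}{2\theta^*}\log n$ for $n\ge1$.

### 1.2 The theorems

Apart from the extensions listed in §1.3, the following results are due to Chen and He [6]. Theorem numbers refer to their arXiv version of July 2018.

**Theorem 1** (Weibull tails; [6, Theorem 1.3]). *Assume (H2), $b\ge2$, and $-\log\mathbb P(X\le -z)\sim\lambda z^\alpha$ as $z\to\infty$, where $\lambda,\alpha>0$. For every sequence $\ell_n\to\infty$,*

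$$\frac{-\log\mathbb P(M_n\le m_n-\ell_n)}{\ell_n^{\alpha}}\longrightarrow c_*:=\begin{cases}\lambda\,(b^{1/(\alpha-1)}-1)^{\alpha-1},&\alpha>1,\\ \lambda b,&\alpha\le1.\end{cases}$$

**Theorem 2** (Gumbel tails and bounded steps; [6, Theorems 1.5, 1.2, 1.1]). *Let $b\ge2$ and $\ell_n\to\infty$.*

*(i) Assume (H2), $\log(-\log\mathbb P(X\le-z))\sim z^\alpha$ with $\alpha>0$, and $\ell_n=o(n^{1+1/\alpha})$. Then*
$$\log\bigl(-\log\mathbb P(M_n\le m_n-\ell_n)\bigr)\sim\Bigl(\frac{\alpha+1}{\alpha}\,\ell_n\log b\Bigr)^{\alpha/(\alpha+1)}.$$

*(ii) Assume (H2), $L<\infty$, and $\limsup\ell_n/n<x^*+L$. Then*
$$\log\bigl(-\log\mathbb P(M_n\le m_n-\ell_n)\bigr)\sim\frac{\log b}{x^*+L}\,\ell_n.$$

*(iii) Assume $L<\infty$. If $-L<x<x^*$, or if $x=-L$ and $\mathbb P(X=-L)>0$, then*
$$\frac1n\log\bigl(-\log\mathbb P(M_n\le xn)\bigr)\longrightarrow\frac{x^*-x}{x^*+L}\log b.$$

When $p_0+p_1>0$, let $q=1-\mathbb P(\mathcal S)$ and $\gamma=\log f'(q)\in(-\infty,0)$, and define

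$$h(a)=\frac{\gamma-I(x^*-a)}{a},\qquad H(r)=\sup\{h(a):a\ge r,\ a>0\}.$$

**Theorem 3** (Schröder case; [6, Theorem 1.7]). *Assume (H2) and $p_0+p_1>0$. Let $\ell_n\to\infty$ and $\ell_n/n\to\ell^*\in[0,\infty)$. In the endpoint case where $\ell^*=x^*+L$ and $\mathbb P(X=-L)>0$, assume also that $m_n-\ell_n\ge-Ln$ for large $n$. Then*
$$\ell_n^{-1}\log\mathbb P(M_n\le m_n-\ell_n\mid\mathcal S)\longrightarrow H(\ell^*).$$

The endpoint condition is missing from [6, Theorem 1.7], but it is necessary. If it fails, as it does for $\ell_n=(x^*+L)n$, the probability is zero infinitely often although $H(\ell^*)$ is finite.

Taking $\ell_n=m_n-xn$ in Theorems 1, 2(i) and 3 gives the corresponding statements of [6] about $\{M_n\le xn\}$ for all $x<x^*$. Section 6 also recovers their two propositions on the derivative martingale.

### 1.3 Previous proofs, and what is new

Before [6], Hu [9] treated $\ell_n=o(\log n)$ for bounded steps and in the Schröder case, and Gantert and Höfelsauer [8] treated $\{M_n\le xn\}$ in the Schröder case. Later, Zhang [16] extended the linear-scale results to level sets, and Hou [17] studied time-random environments. Neither of these two papers covers moderate deviations. Finer estimates are known for Gaussian steps on a regular tree [18]. For the theorems above, the simplest proofs I know of are those of [6].

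Those proofs cut the tree at an intermediate generation depending on $n$.

- For the Weibull ($\alpha>1$) and Gumbel upper bounds, they discretise all displacements up to that generation and rearrange the tree by exchanging subtrees. They then extract a pruned $b$-ary tree and solve an optimisation problem on it. The case $\alpha=1$ has a separate proof.
- For Theorem 2(iii), they distinguish whether $x^*=\operatorname{ess\,sup}X$. They use upper large deviations of $M_n$ and survival estimates for critical branching processes.
- For Theorem 3, they use lower deviation estimates for Galton–Watson processes and a comparison lemma from [8].

The contribution of this paper is a set of proofs that need none of these tools. The two new steps are the quantile induction of §2 and the fixed-point argument of §3. They also give somewhat more:

- Theorem 1 has no growth restriction on $\ell_n$ and covers all $\alpha>0$ by one argument. Theorem 2(i) also goes beyond $\ell_n=O(n)$.
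- Only logarithmic asymptotics of the tail of $X$ are needed, rather than bounds within constant factors.
- Proposition 5 gives the doubly logarithmic rate for an arbitrary left tail.

The recursion itself is classical [10], and Bramson and Zeitouni [5] used it to prove tightness. Functional equations have been used to study left tails of cascades by Liu [12], Hu [9] and Nikula [14]; the linearisation in §5 is in the spirit of [9, 12]. Our lower bounds are the strategies of [6, 8], carried out one generation at a time.

### 1.4 Standard inputs

The proofs of Theorems 1–3 quote three background facts, all also used in [6].

**Law of large numbers** [10, 11, 3]. Under (H1), $M_n/n\to x^*$ almost surely on $\mathcal S$.

**Tightness** [1, 2, 13]. Under (H1) and (H2),
$$\lim_{y\to\infty}\ \sup_{n\ge0}\mathbb P(|M_n-m_n|\ge y,\ \mathcal S)=0.\tag{T}$$

This fact identifies the centring $m_n$ and supplies no rate of decay. We use the version in [13, Theorem 1.1], which allows lattice steps. To check its hypotheses, let $V_i=\theta^*(X_i-x^*)$, where the $X_i$ are the first-generation positions, and let $\Xi=\sum_i(1+|V_i|)e^{V_i}$. It suffices that
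$$\mathbb E\sum_i e^{V_i}=1,\qquad \mathbb E\sum_iV_ie^{V_i}=0,\qquad \mathbb E\sum_iV_i^2e^{V_i}<\infty,\qquad \mathbb E[\Xi\log_+^2\Xi]<\infty.$$
These follow from (H2), which gives $\psi'(\theta^*)=x^*\psi(\theta^*)$ and a finite moment of $\Xi$ of some order greater than $1$.

**Cramér's theorem** [7, §2.2]. Let $R_k$ be a sum of $k$ independent copies of $X$. Then $\mathbb P(R_k\le kz)\le e^{-kI(z)}$ for $z\le0$, and
$$\liminf_{k\to\infty} k^{-1}\log\mathbb P(R_k\le kz_k)\ge-I(z)\qquad\text{whenever }\lim_k z_k>z.$$
The function $I$ is lower semicontinuous, vanishes at $0$, and is continuous at every point of $(-L,0]$. If $L<\infty$, then $I(-L)=-\log\mathbb P(X=-L)$ and $I=\infty$ on $(-\infty,-L)$.

## 2. The recursion and the quantiles of the step

In §§2–4 we assume $b\ge2$, so survival is certain. Let $F_n(x)=\mathbb P(M_n\le x)$, and take $X$ independent of the branching random walk. Conditioning on the number of children of the root gives $F_{n+1}(x)=f(\mathbb P(M_n+X\le x))$. Since $p_bs^b\le f(s)\le s^b$ on $[0,1]$,

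$$p_b\,\mathbb P(M_n+X\le x)^b\le F_{n+1}(x)\le\mathbb P(M_n+X\le x)^b.\tag{1}$$

Let $\kappa=\mathbb P(X\le0)\in(0,1)$. For $j\ge0$, put $\varepsilon_j=\frac14\kappa^{b^j}$ and choose a quantile $a_j$ such that

$$\mathbb P(X<-a_j)\le\varepsilon_j\le\mathbb P(X\le-a_j).\tag{2}$$

Then $a_j\ge0$ and $a_j\to L$. Put
$$A_t=a_0+\dots+a_{t-1},\qquad B_t=A_t+tx^*,\qquad\eta=p_b\varepsilon_0,$$
with $A_0=0$. Under (H2), also put $Y_n=m_n-M_n$, and use (T) to fix $y>0$ with $\sup_n\mathbb P(|Y_n|\ge y)\le\varepsilon_0$.

**Lemma 4.** *For all integers $n,j,t\ge0$ and all real $x$:*

*(a) If $F_n(x)\le\varepsilon_j$, then $F_{n+1}(x-a_j)\le\varepsilon_{j+1}$.*

*(b) If $F_n(x)\ge\varepsilon_0$, then $F_{n+t}(x-A_t)\ge\eta^{(t+1)b^t}$.*

*(c) Under (H2), $\mathbb P(Y_n\ge y+B_t)\le\varepsilon_t$.*

*Proof.* We have
$$\{M_n\le x\}\cap\{X\le-a_j\}\ \subset\ \{M_n+X\le x-a_j\}\ \subset\ \{M_n\le x\}\cup\{X<-a_j\}.$$
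So (1) and (2) give

$$p_b\bigl(\varepsilon_jF_n(x)\bigr)^b\le F_{n+1}(x-a_j)\le\bigl(\varepsilon_j+F_n(x)\bigr)^b.\tag{3}$$

Part (a) follows because $(2\varepsilon_j)^b=2^{-b}\kappa^{b^{j+1}}\le\varepsilon_{j+1}$.

Part (b) follows by induction on $t$, because $p_b\varepsilon_t^{\,b}\ge\eta^{b^{t+1}}$.

For (c), we induct on $t$, for all $n$ at once. The case $t=0$ is the choice of $y$. Suppose $F_n(m_n-y-B_t)\le\varepsilon_t$ for all $n$. Then (a) and $m_{n+1}\le m_n+x^*$ give $F_{n+1}(m_{n+1}-y-B_{t+1})\le\varepsilon_{t+1}$. The remaining index $0$ is trivial, since $Y_0=0$. ∎

## 3. Weibull tails: proof of Theorem 1

Let $d=3/(2\theta^*)$. Since $-d\le m_{n+1}-m_n\le x^*$, (1) gives

$$p_b\,\mathbb P(Y_n-X\ge\ell+d)^b\le\mathbb P(Y_{n+1}\ge\ell)\le\mathbb P(Y_n-X\ge\ell-x^*)^b.\tag{4}$$

Put $r_n(\ell)=-\ell^{-\alpha}\log\mathbb P(Y_n\ge\ell)$, and define
$$\underline c=\liminf_{\ell\to\infty}\ \inf_{n\ge0}r_n(\ell),\qquad \overline c=\lim_{N\to\infty}\ \sup_{n,\ell\ge N}r_n(\ell).$$
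Every limit point of $r_n(\ell_n)$ lies between $\underline c$ and $\overline c$. It therefore suffices to show that $\overline c\le c_*\le\underline c$.

For $c>0$, let
$$\Phi(c)=b\min_{0\le s\le1}\{\lambda s^\alpha+c(1-s)^\alpha\}=\begin{cases}bc\,\bigl(1+(c/\lambda)^{1/(\alpha-1)}\bigr)^{1-\alpha},&\alpha>1,\\ b\min(\lambda,c),&\alpha\le1.\end{cases}$$
The minimum is attained where $s/(1-s)=(c/\lambda)^{1/(\alpha-1)}$ in the first case, and at an endpoint in the second. These formulas show that

$$\Phi(c)>c\ \text{ for }0<c<c_*,\qquad \Phi(c)<c\ \text{ for }c>c_*.\tag{5}$$

**Step 1: $0<\underline c\le\overline c<\infty$.** By (2) and the tail assumption, $a_j=O(b^{j/\alpha})$. So there is a constant $K$ with $y+B_t\le Kb^{t/\alpha}$ for all $t$. Given $\ell\ge K$, take the largest $t$ with $Kb^{t/\alpha}\le\ell$. Lemma 4(c) gives, for all $n$,
$$\mathbb P(Y_n\ge\ell)\le\kappa^{b^t}\le\kappa^{(\ell/K)^\alpha/b}.$$
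Hence $\underline c>0$. Next, $\mathbb P(Y_n\ge-y)\ge\frac12$, so (4) gives
$$\mathbb P(Y_{n+1}\ge\ell)\ge p_b2^{-b}\,\mathbb P(-X\ge\ell+d+y)^b.$$
Hence $\overline c\le b\lambda$.

**Step 2: $\overline c\le\Phi(\overline c)$.** For $0<s<1$, (4) and independence give
$$\mathbb P(Y_{n+1}\ge\ell)\ge p_b\,\mathbb P(-X\ge s\ell+d)^b\ \mathbb P(Y_n\ge(1-s)\ell)^b.$$
Hence $\overline c\le b\{\lambda s^\alpha+\overline c(1-s)^\alpha\}$. Take the infimum over $s$.

**Step 3: $\underline c\ge\Phi(\underline c)$.** Fix $0<\sigma<1$. Let $X^-=\max(-X,0)$ and $Y_n^+=\max(Y_n,0)$, and put
$$Q_n=\lambda(X^-)^\alpha+\underline c\,(Y_n^+)^\alpha.$$
Integrating the tail bounds given by the hypothesis on $X$ and by the definition of $\underline c$, we get
$$C:=\sup_n\mathbb Ee^{\sigma Q_n}=\mathbb Ee^{\sigma\lambda(X^-)^\alpha}\cdot\sup_n\mathbb Ee^{\sigma\underline c(Y_n^+)^\alpha}<\infty.$$
By the definition of $\Phi$ and homogeneity, $bQ_n\ge\Phi(\underline c)(X^-+Y_n^+)^\alpha$. So for $\ell>x^*$, (4) and Markov's inequality give
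$$\mathbb P(Y_{n+1}\ge\ell)\le\mathbb P\bigl(bQ_n\ge\Phi(\underline c)(\ell-x^*)^\alpha\bigr)^b\le C^be^{-\sigma\Phi(\underline c)(\ell-x^*)^\alpha}.$$
The final bound also holds for $Y_0=0$. Thus $\underline c\ge\sigma\Phi(\underline c)$, and we let $\sigma\uparrow1$.

By (5), the three steps give $\overline c\le c_*\le\underline c$. ∎

## 4. Gumbel tails and bounded steps: proof of Theorem 2

Let $\tau(\ell)=\min\{t:B_t\ge\ell\}$. The next estimate assumes no particular form for the left tail of $X$.

**Proposition 5.** *Assume (H2) and $b\ge2$. Suppose that $\ell_n\to\infty$ and that $\tau_n=\tau(\ell_n)$ satisfies $\limsup\tau_n/n<1$. Then there are constants $c,C>0$ such that, for large $n$,*
$$c\,b^{\tau_n}\le-\log\mathbb P(M_n\le m_n-\ell_n)\le C\,\tau_nb^{\tau_n}.$$
*In particular, $\log(-\log\mathbb P(M_n\le m_n-\ell_n))\sim\tau_n\log b$.*

*Proof.* Note that $\tau_n\to\infty$ and $B_{t+1}-B_t\ge x^*$. Fix $\sigma$ with $\limsup\tau_n/n<\sigma<1$, and an integer $k$ with
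$$(k-1)x^*\ge y+\frac3{2\theta^*}\log\frac1{1-\sigma}.$$

For $t=\tau_n-k$ we have $y+B_t\le B_{\tau_n-1}<\ell_n$. By Lemma 4(c), the probability is at most $\varepsilon_t$.

For $t=\tau_n+k$ and large $n$, we have $t\le\sigma n$ and $B_t\ge\ell_n+kx^*$. Therefore
$$m_{n-t}+y-A_t=m_n-B_t+y+\frac3{2\theta^*}\log\frac n{n-t}\le m_n-\ell_n.$$
Since $F_{n-t}(m_{n-t}+y)\ge1-\varepsilon_0\ge\varepsilon_0$, Lemma 4(b) shows that the probability is at least $\eta^{(t+1)b^t}$. ∎

*Proof of Theorem 2.* (i) By (2), $\mathbb P(X\le-a_j-1)\le\varepsilon_j\le\mathbb P(X\le-a_j)$. Taking logarithms twice gives $a_j^\alpha\sim j\log b$. Summing and then inverting,

$$A_t\sim B_t\sim\frac\alpha{\alpha+1}(\log b)^{1/\alpha}\,t^{1+1/\alpha},\qquad \tau(\ell)\log b\sim\Bigl(\frac{\alpha+1}\alpha\,\ell\log b\Bigr)^{\alpha/(\alpha+1)}.\tag{6}$$

In particular $\tau_n=o(n)$, so Proposition 5 applies.

(ii) Since $a_j\to L$, we have $\tau(\ell)\sim\ell/(x^*+L)$. Apply Proposition 5.

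(iii) Let $s_0=(x^*-x)/(x^*+L)$. Fix $s\in(0,1)$ and put $t=\lfloor sn\rfloor$. Then
$$\frac{xn+A_t}{n-t}\longrightarrow\frac{x+sL}{1-s}.$$
The limit is below $x^*$ if $s<s_0$ and above $x^*$ if $s>s_0$. By the law of large numbers, $F_{n-t}(xn+A_t)$ tends to $0$ in the first case and to $1$ in the second. Apply Lemma 4(a) $t$ times in the first case, and Lemma 4(b) in the second. For large $n$ we get
$$F_n(xn)\le\varepsilon_t\quad\text{if }s<s_0,\qquad F_n(xn)\ge\eta^{(t+1)b^t}\quad\text{if }s>s_0.$$
Letting $s\to s_0$ proves the claim for $x>-L$.

If $x=-L$, then $s_0=1$ and the first bound still applies. The matching bound is $F_n(-Ln)\ge(p_b\mathbb P(X=-L))^{b+\dots+b^n}$, obtained by iterating (1). ∎

## 5. The Schröder case: proof of Theorem 3

Let
$$U_n(x)=\mathbb P(M_n\le x,\ \mathcal S),\qquad W_n(x)=\mathbb P(M_n\le x,\ \mathcal S^c).$$
Since $\mathbb P(\mathcal S)>0$, it suffices to estimate $U_n(m_n-\ell_n)$. Write $\bar U_n(x)=\mathbb EU_n(x-X)$, and define $\bar W_n$ likewise. Conditioning on the first generation gives
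$$U_{n+1}+W_{n+1}=f(\bar U_n+\bar W_n),\qquad W_{n+1}=f(\bar W_n).$$
Let $q_n$ be the probability that generation $n$ is empty. Then $q_n\uparrow q$ and $q_n\le\bar W_n\le q$. Subtracting the two identities and using the convexity of $f$,

$$f'(q_n)\,\bar U_n\le U_{n+1}\le f'(q+\bar U_n)\,\bar U_n.\tag{7}$$

**Upper bound.** Fix $\delta\in(0,\frac12)$, and let $\rho=e^{(1-\delta)\gamma}>f'(q)$. Put $g_n(\ell)=U_n(m_n-\ell)$. Since $m_{n+1}\le m_n+x^*$,
$$\bar U_n(m_{n+1}-\ell)\le\mathbb Eg_n(\ell-x^*+X).$$
By (T), the right side tends to $0$ as $\ell\to\infty$, uniformly in $n$. So by (7) there is $y_0>0$ such that, for all $n$ and all real $\ell$,
$$g_{n+1}(\ell)\le\mathbf 1_{\{\ell\le y_0\}}+\rho\,\mathbb Eg_n(\ell-x^*+X),\qquad g_0(\ell)\le\mathbf 1_{\{\ell\le y_0\}}.$$
Iterating gives, for $v>0$,
$$g_n(y_0+v)\le\sum_{k=1}^n\rho^kP_k,\qquad P_k:=\mathbb P(R_k\le kx^*-v).$$

For $1\le k\le n$, let $a=\max(v/k,x^*)$. Then $P_k\le e^{-kI(x^*-a)}$; this is Cramér's upper bound if $a=v/k$, and is trivial if $a=x^*$. Since $ka\ge v$, $a\ge v/n$ and $h(a)<0$, we get
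$$e^{\gamma k}P_k\le e^{kah(a)}\le e^{vH(v/n)}.$$
Also $\rho^kP_k\le e^{\delta\gamma k}(e^{\gamma k}P_k)^{1-2\delta}$. Summing over $k$,
$$g_n(y_0+v)\le(1-e^{\delta\gamma})^{-1}\,e^{(1-2\delta)vH(v/n)}.$$
Take $v=\ell_n-y_0$, so that $v/n\to\ell^*$. Upper semicontinuity of $h$ gives $\limsup H(v/n)\le H(\ell^*)$. Letting $\delta\downarrow0$ proves the upper bound.

**Lower bound.** Let $\Lambda=\liminf\ell_n^{-1}\log U_n(m_n-\ell_n)$. Since $p_0+p_1>0$, we have $f'(q_k)>0$ for $k\ge1$. Hence
$$\Pi_t:=\prod_{k=1}^tf'(q_k)=e^{\gamma t+o(t)}.$$
Iterating the first inequality in (7) gives, for $t<n$ and all real $x,z$,

$$U_n(x)\ge\Pi_t\,\mathbb EU_{n-t}(x-R_t)\ge\Pi_t\,\mathbb P(R_t\le x-z)\,U_{n-t}(z).\tag{8}$$

By (T), choose $y_1$ with $U_k(m_k+y_1)\ge(1-q)/2$ for all $k$. Fix $\ell^*<a'<a$, and take
$$t=\lceil\ell_n/a'\rceil,\qquad x=m_n-\ell_n,\qquad z=m_{n-t}+y_1.$$
Then $t/n\to\ell^*/a'<1$, so $x-z=(x^*-a')t+O(1)$. Cramér's theorem and (8) give $\Lambda\ge(\gamma-I(x^*-a))/a'$. Letting $a'\uparrow a$, we obtain $\Lambda\ge h(a)$ for every $a>\ell^*$.

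It remains to show $\Lambda\ge h(\ell^*)$ when $\ell^*>0$.

- If $\ell^*<x^*$, then $h(\ell^*)\le\gamma/\ell^*<h(x^*)\le\Lambda$.
- If $x^*\le\ell^*<x^*+L$, then $h$ is continuous at $\ell^*$, and we let $a\downarrow\ell^*$.
- If $\ell^*\ge x^*+L$, then $h(\ell^*)=-\infty$ except in the endpoint case. In that case $U_1(-L)>0$, and (8) with $t=n-1$ and $z=-L$ gives
$$U_n(m_n-\ell_n)\ge U_n(-Ln)\ge\Pi_{n-1}\,\mathbb P(X=-L)^{n-1}\,U_1(-L)=e^{\ell_nh(\ell^*)+o(n)}.$$

Thus $\Lambda\ge H(\ell^*)$. ∎

## 6. The derivative martingale

Assume (H2) and $b\ge2$, and let $S_u$ denote the position of particle $u$. It is known [4, 2] (see also [15]) that
$$D=\lim_{n\to\infty}\sum_{|u|=n}\theta^*(nx^*-S_u)e^{\theta^*(S_u-nx^*)}$$
exists in $(0,\infty)$ almost surely, and that
$$D=\sum_ie^{\theta^*(X_i-x^*)}D^{(i)}.$$
The last sum runs over the first generation, and the $D^{(i)}$ are independent copies of $D$, independent of that generation.

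**Corollary 6** ([6, Propositions 1.4 and 1.6]). *As $\epsilon\downarrow0$, under the tail assumption of Theorem 1,*
$$-\log\mathbb P(D<\epsilon)\sim c_*\bigl(|\log\epsilon|/\theta^*\bigr)^\alpha.$$
*Under the tail assumption of Theorem 2(i),*
$$\log\bigl(-\log\mathbb P(D<\epsilon)\bigr)\sim\Bigl(\frac{\alpha+1}{\alpha\theta^*}\,|\log\epsilon|\log b\Bigr)^{\alpha/(\alpha+1)}.$$

*Proof.* Let $Y=-(\log D)/\theta^*$. The sum defining $D$ over the first generation is at least its largest term. When the root has exactly $b$ children, it is at most $b$ times that term. Also $\theta^*x^*=\log m+\log\psi(\theta^*)\ge\log b$. Therefore
$$p_b\,\mathbb P(Y-X\ge\ell)^b\le\mathbb P(Y\ge\ell)\le\mathbb P(Y-X\ge\ell-x^*)^b.\tag{9}$$
As in (3), this yields
$$\mathbb P(Y\ge\ell+a_j)\ge p_b\bigl(\varepsilon_j\mathbb P(Y\ge\ell)\bigr)^b,\qquad \mathbb P(Y\ge\ell+a_j+x^*)\le\bigl(\varepsilon_j+\mathbb P(Y\ge\ell)\bigr)^b.$$
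Choose $y$ with $\mathbb P(|Y|\ge y)\le\varepsilon_0$. The inductions of Lemma 4 give
$$\mathbb P(Y\ge y+B_t)\le\varepsilon_t,\qquad\mathbb P(Y\ge A_t-y)\ge\eta^{(t+1)b^t}.\tag{10}$$

In the Weibull case, (9) and (10) show that the constant sequence $Y_n\equiv Y$ satisfies (4) and the bound of Lemma 4(c). So §3 applies to it, and the index $0$ needs no separate treatment. This gives $-\log\mathbb P(Y\ge\ell)\sim c_*\ell^\alpha$.

In the Gumbel case, fix $\delta\in(0,1)$. By (6), for large $\ell$ we have $y+B_t\le\ell$ when $t=\lfloor(1-\delta)\tau(\ell)\rfloor$, and $A_t-y\ge\ell$ when $t=\lfloor(1+\delta)\tau(\ell)\rfloor$. So (10) gives $\log(-\log\mathbb P(Y\ge\ell))\sim\tau(\ell)\log b$.

Finally, with $\ell=|\log\epsilon|/\theta^*$, we have $\mathbb P(Y\ge\ell+1)\le\mathbb P(D<\epsilon)\le\mathbb P(Y\ge\ell)$. ∎
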